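\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\SSS}{{\mathbb{S}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Ff}{{\mathbf{F}_f}}
\newcommand{\dd}{{\mathrm{d}}}
\DeclareMathOperator{\corank}{corank}

\begin{document}
\title[Bouquet theorem]{Topology of hypersurface singularities with an i.c.i.s. as critical set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

By a theorem of Milnor~\cite{Mi}, an isolated critical point of a holomorphic germ
\[f:(\CC^n,O)\to(\CC,0)\]
has a Milnor fibre $\Ff$ which is a bouquet of $(n-1)$-spheres up to homotopy. Among the germs which are singular along a $d$-dimensional isolated complete intersection singularity (i.c.i.s.) $\Sigma_0$, the analogues of isolated critical points are the germs of finite extended codimension, introduced by Pellikaan~\cite{Pe}. Their Milnor fibres were described by Siersma~\cite{Si1},~\cite{Si2} for $d=1$, by Zaharia~\cite{Za} and N\'emethi~\cite{Nm} for $d=2$, and by N\'emethi~\cite{Ne} and Shubladze~\cite{Sh} for $d=n-1$. Fern\'andez de Bobadilla and Marco-Buzun\'ariz~\cite{FM} settled the case $d=3$: they showed that $\Ff$ is a bouquet of spheres, counted the spheres, and conjectured that a bouquet theorem holds for every $d$. Their proof, the only one known to us, cuts the Milnor fibre into sphere fibrations, reassembles the homology through Gysin and Mayer--Vietoris sequences, and excludes torsion case by case.

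This paper gives a short proof of their theorem. The dimension $d$ plays no role in it until the final count, so it also proves their conjecture. Let $p$ be the corank at $O$ of the transversal Hessian of $f$ (see Section~\ref{secunf}). The results are these:
\begin{enumerate}
\item For every $d\geq 1$ we have (Theorem~\ref{bouquet})
\[\Ff\simeq \SSS^{n-1-d+p}\vee\bigvee_b\SSS^{n-1}\quad\text{if }p<d,\qquad\quad \Ff\simeq\bigvee_b\SSS^{n-1}\quad\text{if }p\geq d,\]
unless $f$ is the square of an equation of $\Sigma_0$, in which case $\Ff$ consists of two disjoint bouquets.
\item The number $b$ is given by an Euler characteristic formula, which for $d=3$ is expressed through the invariants used in~\cite{FM} (Theorem~\ref{homology}).
\end{enumerate}

The idea is to regard an unfolding $F(x,s)$ of $f$ as one function of all its variables. If the unfolding is large enough, this function is one of Pellikaan's basic singularities, and its Milnor fibre $M$ is a single sphere up to homotopy. The fibre $\Ff$ is the section $s=0$ of $M$, and Morse theory for $\log|s|^2$ shows that $M$ is built from $\Ff$ with cells of dimension at least $n$. As $\Ff$ is an $(n-1)$-dimensional complex, this determines everything except $b$.

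The individual tools are not new. Studying a germ as a non-linear section of a fixed model is the point of view of Damon~\cite{Da}; it is also present in~\cite{Ne}, and in Zach's bouquet theorem for determinantal singularities~\cite{Zc}, which uses an unfolding of the same kind as ours. Proposition~\ref{lefschetz} is a variant of the local Lefschetz theorems of Hamm and L\^e~\cite{Ha},~\cite{HL},~\cite{Le}, and we prove it directly by the method of Andreotti--Frankel~\cite{AF} and Bott~\cite{Bo}. Computing the Euler characteristic from a deformation follows Siersma, Massey--Siersma~\cite{MS} and Houston~\cite{Ho}. What we add is the comparison of $\Ff$ with $M$. No result of~\cite{FM} is used in the proofs.

Section~\ref{secunf} turns finite codimension into a transversality property and introduces $F$. Section~\ref{secmodel} identifies $M$, and Section~\ref{seclef} compares it with $\Ff$. The spheres are counted in Section~\ref{sechomology}. The bouquet decomposition, which does not depend on the count, is obtained in Section~\ref{sechomotopy}. We close with two examples, which show that a term is missing from two of the formulae in the arXiv version of~\cite{FM}.

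\subsection{Terminology}
We write $B_\epsilon\subset\CC^n$ and $D_\delta\subset\CC$ for closed balls and discs around the origin, $\simeq$ for homotopy equivalence, and $\tilde\chi=\chi-1$ for the reduced Euler characteristic. A bouquet of no spheres is a point. The symbol $\partial|x|^2$ stands for the complex linear form $\sum\bar x_i\,\dd x_i$.

We use the following standard facts on Milnor fibres. Their homotopy type is unchanged by coordinate changes and by adding variables on which the function does not depend. Adding the square of a new variable suspends the fibre~\cite{Sa}. The Milnor fibre of any germ on $\CC^n$ has the homotopy type of a finite CW-complex of dimension at most $n-1$ (Theorem~5.1 of~\cite{Mi}). The smooth fibres of any deformation of an $e$-dimensional i.c.i.s. are bouquets of $\mu$ spheres of dimension $e$, where $\mu$ is its Milnor number~\cite{Ha},~\cite{Lo}.

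\section{Unfoldings}
\label{secunf}

Let $I=(g_1,\dots,g_k)$, with $k\geq1$, define an i.c.i.s. $\Sigma_0\subset(\CC^n,O)$ of dimension $d=n-k\geq 1$, and let $\Theta_{I,e}$ be the module of germs of vector fields $\xi$ with $\xi(I)\subset I$. Throughout the paper $f\in I^2$ has {\em finite extended codimension}, that is,
\[\dim_\CC I^2/\Theta_{I,e}(f)<\infty.\]
Let $g$ be the column vector of the $g_i$ and write $f=g^tHg$, where $H$ is holomorphic with values in the space $SM(k)$ of symmetric $k\times k$ matrices. Put $p:=\corank H(O)$. Thus $f=Q\circ\Phi$, where
\[\Phi:=(g,H):(\CC^n,O)\to W:=\CC^k\times SM(k),\qquad Q(y,A):=y^tAy.\]

The critical set of $Q$ is $\{y=0\}$. We divide $Q^{-1}(0)$ into the following manifolds, which we call {\em strata}:
\[Z_*:=Q^{-1}(0)\setminus\{y=0\},\qquad Z_q:=\{(0,A):\corank A=q\}\quad(0\leq q\leq k).\]
The action $(y,A)\mapsto(\gamma^{-1}y,\gamma^tA\gamma)$ of $GL_k(\CC)$ preserves $Q$, and each $Z_q$ is an orbit. Therefore the vector fields
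\begin{equation}
\label{fields}
(y,A)\mapsto(-Ly,\,L^tA+AL),\qquad L\text{ a constant }k\times k\text{ matrix},
\end{equation}
annihilate $Q$ and span the tangent spaces of $Z_q$.

The next lemma is the easy half of the known geometric characterisation of finite codimension (\cite{Za},~\cite{FdB1}).

\begin{lema}
\label{transverse}
In a punctured neighbourhood of $O$, the function $f$ has no critical points outside $\Sigma_0$, and $\Phi$ is transverse to all the strata.
\end{lema}
\begin{proof}
For $N$ large all the germs $x_l^Ng_ig_j$ lie in $\Theta_{I,e}(f)$. These finitely many relations hold on a neighbourhood of $O$. Let $x\neq O$ be a point of it. Dividing by a power of a coordinate which is non-zero at $x$, we find for each $C\in SM(k)$ a vector field $\xi$ and a matrix $L$, both holomorphic near $x$, with
\[\xi(g)=Lg,\qquad \xi(f)=g^tCg.\]
If $g(x)\neq0$, a suitable choice of $C$ shows that $\dd f(x)\neq0$. This also gives transversality to $Z_*$. If $g(x)=0$, the $g_i$ are part of a coordinate system at $x$. Since $\xi(f)=g^t(L^tH+HL+\xi(H))g$, comparing quadratic terms gives, at the point $x$,
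\[(0,C)=\dd\Phi(\xi)+(0,L^tH+HL).\]
So the sum of the image of $\dd\Phi(x)$ and the tangent space of the stratum contains $\{0\}\times SM(k)$. As $\dd g(x)$ is onto, the sum is $W$.
\end{proof}

Fix any holomorphic {\em submersion}
\[\Psi:(\CC^n\times\CC^r,O)\to W,\qquad\Psi(x,0)=\Phi(x),\]
with $r\geq1$; for instance $\Psi(x,s)=\Phi(x)+s$ with $s\in W$. We write $z=(x,s)$ and
\[F:=Q\circ\Psi,\qquad \Phi_s=(g_s,H_s):=\Psi(\cdot,s),\qquad f_s:=F(\cdot,s).\]
The unfolding of~\cite{FM}, in which $g$ is unfolded semiuniversally and an arbitrary constant matrix is added to $H$, is also of this form.

For $z$ near $O$ define a complex subspace $T_z\subset\CC^{n+r}$ as follows. If $F(z)\neq0$, then $\dd F(z)\neq0$ and we put $T_z:=\ker\dd F(z)$. If $\Psi(z)$ lies in a stratum $Z$, then $T_z$ is the tangent space of $\Psi^{-1}(Z)$ at $z$.

\begin{lema}
\label{span}
There are finitely many holomorphic vector fields $v_j$ near $O$ such that $v_j(F)=0$ and the vectors $v_j(z)$ span $T_z$ for every $z$.
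\end{lema}
\begin{proof}
In suitable coordinates $\Psi$ is a projection. Take the coordinate fields along its fibres, the fields~(\ref{fields}) for a basis of matrices $L$, and the fields $(\partial_iQ)\partial_j-(\partial_jQ)\partial_i$ of $W$. The last ones vanish on $\{y=0\}$ and span $\ker\dd Q$ elsewhere.
\end{proof}

\section{The Milnor fibre of the unfolding}
\label{secmodel}

The normal form below is Pellikaan's~\cite{Pe}. The computation of its Milnor fibre is the one found in~\cite{FdB2},~\cite{Ga} and~\cite{FM}.

\begin{lema}
\label{model}
Let $\Gamma:(\CC^N,z)\to W$ be a holomorphic germ with $\Gamma(z)\in Z_q$, transverse to $Z_q$. The Milnor fibre of $Q\circ\Gamma$ at $z$ is homotopy equivalent to $\SSS^{k+q-1}$. In particular the Milnor fibre of $F$ at $O$ is homotopy equivalent to $\SSS^{k+p-1}$.
\end{lema}
\begin{proof}
After acting by an element of $GL_k(\CC)$ we can write, near $\Gamma(z)$,
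\[y=\begin{pmatrix}y_1\\ y_2\end{pmatrix},\qquad A=\begin{pmatrix}A_1&B^t\\ B&A_2\end{pmatrix},\]
with $y_1\in\CC^q$ and $A_2$ close to the identity. Put $A':=A_1-B^tA_2^{-1}B$ and $w:=A_2^{1/2}(y_2+A_2^{-1}By_1)$. Then
\begin{equation}
\label{normalform}
Q=y_1^tA'y_1+w_1^2+\dots+w_{k-q}^2,\qquad \det A=\det A_2\cdot\det A'.
\end{equation}
The mapping $(y_1,w,A')$ to $\CC^k\times SM(q)$ is a submersion whose zero set is $Z_q$. By transversality its components pull back under $\Gamma$ to part of a coordinate system.

If $q=0$ we have a sum of $k$ squares, with Milnor fibre $\SSS^{k-1}$. If $q>0$, the Milnor fibre of the homogeneous polynomial $y_1^tA'y_1$ is $\{y_1^tA'y_1=1\}$. The projection to $y_1$ makes it a bundle of affine spaces over $\CC^q\setminus\{0\}\simeq\SSS^{2q-1}$. The squares suspend it $k-q$ times.
\end{proof}

\section{Comparison of the two Milnor fibres}
\label{seclef}

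We first control what happens on the boundary spheres.

\begin{lema}
\label{radii}
For every small $\epsilon>0$ there are $\delta,\eta>0$ such that the following holds at all points $z=(x,s)$ with $|F(z)|\leq\delta$.
\begin{enumerate}
\item[(a)] If $|x|=\epsilon$ and $|s|\leq\eta$, the forms $\partial|x|^2,\dd s_1,\dots,\dd s_r$ are linearly independent on $T_z$.
\item[(b)] If $|z|=\epsilon$ and $s\neq0$, none of the forms $\alpha\,\partial|x|^2+\partial|s|^2$ with $0\leq\alpha\leq1$ vanishes on $T_z$.
\end{enumerate}
\end{lema}
\begin{proof}
By Lemma~\ref{span} both conclusions are open conditions on $z$.

Let $z$ belong to the compact set $K:=\{|x|=\epsilon,\ s=0,\ F=0\}$, and let $Z$ be the stratum of $\Phi(x)$. By Lemma~\ref{transverse} the map $\dd s:T_z\to\CC^r$ is onto, and its kernel is the tangent space of $\Phi^{-1}(Z)$ at $x$. The finitely many semianalytic manifolds $\Phi^{-1}(Z)\setminus\{O\}$ are transverse to all small spheres, so $\partial|x|^2$ is non-zero on this kernel. Hence the conclusion of (a) holds on $K$, and so on an open neighbourhood $U$ of $K$. This proves (a). It also gives the conclusion of (b) on $U\cap\{s\neq0\}$.

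It remains to check the conclusion of (b) on the compact set $\{|z|=\epsilon,\ F=0\}\setminus U$. We show that it holds at all points of $F^{-1}(0)\cap\{s\neq0\}$ close to $O$. The pairs $(z,\alpha)$ for which it fails form a semianalytic set, by Lemma~\ref{span}. If such points $z$ accumulate at $O$, the Curve Selection Lemma gives a real analytic arc $(z(\tau),\alpha(\tau))$ with $z(0)=O$, consisting for $\tau>0$ of such pairs, with $\Psi(z(\tau))$ in a fixed stratum. Its velocity $z'(\tau)$ lies in $T_{z(\tau)}$, so
\[\alpha(\tau)\frac{\dd}{\dd\tau}|x(\tau)|^2+\frac{\dd}{\dd\tau}|s(\tau)|^2=0.\]
For small $\tau>0$ the first term is non-negative and the second is positive, which is a contradiction.
\end{proof}

Fix $\epsilon$, and then $\delta$, small enough to be also Milnor radii for $f$ and for $F$. The two Milnor fibres are
\[M:=F^{-1}(\delta)\cap\{|z|\leq\epsilon\},\qquad \Ff=M\cap\{s=0\}.\]
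They are compact manifolds with boundary, of complex dimensions $n+r-1$ and $n-1$.

\begin{prop}
\label{lefschetz}
Up to homotopy, $M\simeq\SSS^{k+p-1}$ is obtained from $\Ff$ by attaching cells of dimension at least $n$. Hence the inclusion $\Ff\subset M$ induces isomorphisms on $\pi_i$ and on $H_i$ for $i\leq n-2$.
\end{prop}
\begin{proof}
Since $f^{-1}(\delta)$ is smooth and transverse to $\partial B_\epsilon$, the origin of $\CC^r$ is a regular value of $s|_M$ and of $s|_{\partial M}$. Choose $\rho>0$ so that the same is true of all values of norm at most $\rho$. By Ehresmann's theorem $M_\rho:=M\cap\{|s|\leq\rho\}$ deformation retracts to $\Ff$. We pass from $M_\rho$ to $M$ by means of the function $\varphi:=\log|s|^2$ on $M':=M\cap\{|s|\geq\rho\}$.

\emph{The boundary.} Let $z\in M'\cap\partial M$. A convex combination of $\dd\varphi$ and $\dd|z|^2$ is a positive multiple of the real part of one of the forms in Lemma~\ref{radii}(b). So it does not vanish on the complex vector space $T_z$, which is the tangent space of $M$. Hence $z$ is not a critical point of $\varphi$, and there is a vector in $T_z$ on which both $\dd\varphi$ and $\dd|z|^2$ are negative.

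\emph{The perturbation.} The critical set of $\varphi$ is therefore a compact subset of the interior of $M'$. Take a smooth function $\beta$ with compact support in that interior, equal to $1$ on an open neighbourhood $U$ of the critical set. Put
\[\psi:=\varphi-\tau\beta\,|z-c|^2,\qquad c\in\CC^{n+r},\quad |c|\leq1.\]
For small $\tau>0$ all critical points of $\psi$ lie in $U$, and $\psi>\log\rho^2$ on the support of $\beta$. On $U$, varying $c$ adds to $\psi$ an arbitrary small real linear function, up to a constant. So by Sard's theorem we can choose $c$ such that $\psi$ is a Morse function.

\emph{The indices.} At a critical point $z=(x,s)$ of $\psi$ consider
\[E:=\{v\in T_z:\dd s(v)\in\CC s\},\qquad \dim_\CC E\geq(n+r-1)-(r-1)=n.\]
The Levi form of $\varphi$ is
\[v\mapsto\frac{|s|^2|\dd s(v)|^2-|\langle\dd s(v),s\rangle|^2}{|s|^4},\]
which vanishes on $E$. Thus the Levi form of $\psi$ on $E$ is $-\tau|v|^2$, and the real Hessian $h$ of $\psi$ satisfies
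\[h(v)+h(iv)=-4\tau|v|^2\qquad(v\in E).\]
Write $E=E_-\oplus E_+$ as a real vector space, with $h$ negative definite on $E_-$ and non-negative on $E_+$. Then $h$ is negative definite on $iE_+$ as well. One of $E_-$ and $iE_+$ has real dimension at least $n$, so the index is at least $n$.

By the first step and a partition of unity, $\psi$ has a descending gradient-like vector field which points into $M$ along $\partial M$. Its flow does not leave $M$, so ordinary Morse theory applies: $M$ is obtained from $M_\rho$ by attaching, for each critical point, a cell whose dimension is the index. The homotopy type of $M$ is given by Lemma~\ref{model}.
\end{proof}

\section{The homology of the Milnor fibre}
\label{sechomology}

Proposition~\ref{lefschetz} gives the homology of $\Ff$ below degree $n-1$. For the top degree we need the Euler characteristic.

\begin{definition}
\label{invariants}
A parameter $s$, small with respect to $\epsilon$, $\delta$ and $\eta$, is {\em generic} if $\Phi_s$ is transverse to the strata on $B_\epsilon$. For such $s$ put
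\[\Sigma^q_s:=\{x\in B_\epsilon: g_s(x)=0,\ \corank H_s(x)\geq q\},\qquad e_q:=\chi(\Sigma^q_s)-\chi(\Sigma^{q+1}_s),\]
and let $\#A_1$ be the number of critical points of $f_s$ in $B_\epsilon\setminus\Sigma^0_s$, counted with their Milnor numbers.
\end{definition}

Almost every small $s$ is generic, by Sard's theorem, since $\Psi$ is a submersion. The generic parameters of~\cite{FM} are generic in this sense, and for them $\#A_1$ is the number of Morse points. The finiteness of $\#A_1$ is part of the next proof.

\begin{prop}
\label{euler}
The number $\nu:=(-1)^{n-1}\tilde\chi(\Ff)$ equals $\#A_1+\sum_q(-1)^{d+q}e_q$.
\end{prop}
\begin{proof}
As $s$ is small, $f_s$ has no critical points in $B_\epsilon\cap\{|f_s|\geq\delta\}$. By Lemma~\ref{radii}(a), its fibres over $D_\delta\setminus\{0\}$ are smooth along $\partial B_\epsilon$ and transverse to it. So Ehresmann's theorem shows that the regular fibres over $D_\delta\setminus\{0\}$ are diffeomorphic to $\Ff$, and that $X_s:=B_\epsilon\cap f_s^{-1}(D_\delta)$ is homeomorphic to the contractible Milnor tube $X_0$.

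The function $f_s$ has finitely many critical values on $B_\epsilon$. The critical set over a non-zero one is a compact analytic subset of the open ball, and hence finite. The critical set over $0$ is $\Sigma^0_s$, by transversality to $Z_*$. Put $V:=B_\epsilon\cap f_s^{-1}(0)$. For $u>0$ small, both $B_\epsilon\cap f_s^{-1}(D_u)$ and
\[Y:=B_\epsilon\cap f_s^{-1}([0,u])\]
deformation retract to $V$, and $Y\setminus V\simeq\Ff$. By Picard--Lefschetz theory $X_s$ is obtained from $B_\epsilon\cap f_s^{-1}(D_u)$ by attaching $\#A_1$ cells of dimension $n$. Therefore
\begin{equation}
\label{chiY}
\chi(Y)=1+(-1)^{n-1}\#A_1.
\end{equation}

Triangulate the compact semianalytic set $Y$ with $V$ and the $\Sigma_s^q$ as subcomplexes~\cite{Lj}. Inclusion and exclusion for the covering by the open stars of the vertices, applied to $Y\setminus V$ and to $Y$, gives
\begin{equation}
\label{stars}
\chi(Y\setminus V)-\chi(Y)=\sum_{\sigma\subset V}(-1)^{\dim\sigma}\,\tilde\chi(\mathrm{St}(\sigma)\setminus V),
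\end{equation}
where $\sigma$ runs over open simplices and $\mathrm{St}(\sigma)$ is the open star.

The space $\mathrm{St}(\sigma)\setminus V$ has the homotopy type of the Milnor fibre of $f_s$ at a point $x\in\sigma$. Indeed, the homothetic shrinkings of the star and the Milnor tubes at $x$ give two bases of neighbourhoods of $x$ in $Y$, and within each basis the inclusions are homotopy equivalences after removing $V$. If $x\in\partial B_\epsilon$, the restriction to the ball makes no difference: by Lemma~\ref{radii}(a) a holomorphic combination of the $v_j$ preserves $s$ and crosses the sphere at $x$, and its flow identifies a neighbourhood of $x$ with a product $N\times(-1,1)$, in which $B_\epsilon$ is $N\times(-1,0]$ and $f_s$ does not depend on the second factor.

By Lemma~\ref{model} this local Milnor fibre has $\tilde\chi=(-1)^{k+q-1}$ for $x\in\Sigma^q_s\setminus\Sigma_s^{q+1}$. For $x\notin\Sigma^0_s$ it is contractible. So the right hand side of~(\ref{stars}) is $\sum_q(-1)^{k+q-1}e_q$, and~(\ref{chiY}) finishes the proof.
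\end{proof}

\begin{theo}
\label{homology}
The reduced integral homology of $\Ff$ is $\ZZ^b$ in degree $n-1$, is $\ZZ$ in degree $n-1-d+p$ if $p<d$, and vanishes otherwise. Here
\[b=\nu\quad\text{if }p\geq d,\qquad\quad b=\nu-(-1)^{d-p}\quad\text{if }p<d.\]
Suppose that $d=3$. Then $\Sigma^2_s$ consists of a finite number $a$ of points, and $V(g,\det H)$ is a $2$-dimensional i.c.i.s. if $p\geq1$. Let $\mu_0$ and $\mu_1$ be the Milnor numbers of $\Sigma_0$ and $V(g,\det H)$. We have:
\begin{itemize}
\item If $p\geq3$: $b=\mu_0+2\mu_1-4a+1+\#A_1$.
\item If $p=2$: $b=\mu_0+2\mu_1-4a+2+\#A_1$, and $\tilde H_{n-2}(\Ff;\ZZ)\cong\ZZ$.
\item If $p=1$: $b=\mu_0+2\mu_1+\#A_1$, and $\tilde H_{n-3}(\Ff;\ZZ)\cong\ZZ$.
\item If $p=0$: $b=\mu_0+\#A_1$, and $\tilde H_{n-4}(\Ff;\ZZ)\cong\ZZ$.
\end{itemize}
\end{theo}
\begin{proof}
Since $\Ff$ is homotopy equivalent to a finite complex of dimension at most $n-1$, its homology is free in degree $n-1$ and zero above. In lower degrees it is that of $\SSS^{k+p-1}$ by Proposition~\ref{lefschetz}, and $k+p-1=n-1-d+p$. The value of $b$ follows from the definition of $\nu$.

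Let $d=3$. The stratum $Z_q$ has codimension $k+q(q+1)/2$ in $W$. So a mapping from $\CC^n$ which is transverse to the strata misses $Z_q$ for $q\geq3$ and meets $Z_2$ at isolated points. By~(\ref{normalform}), the pull-backs of $y$ and $\det A$ define a smooth surface at the points of corank $1$, and a surface with an ordinary double point $\det A'=0$ at the points of corank $2$.

Assume $p\geq1$, and apply this first to $\Phi$ outside $O$. The locus of corank at least $2$ in $\Sigma_0$ is an analytic germ which is discrete outside $O$, so it is contained in $\{O\}$. Hence $V(g,\det H)$ is a $2$-dimensional i.c.i.s. We may assume that $\epsilon$ is a Milnor radius for it and for $\Sigma_0$. Now apply the same remark to $\Phi_s$. The surface $\Sigma^1_s$ is a deformation of that i.c.i.s. whose only singularities are $a$ ordinary double points. Smoothing each of them raises the Euler characteristic by one. Also, $\Sigma^0_s$ is a Milnor fibre of $\Sigma_0$. Thus
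\[\chi(\Sigma^0_s)=1-\mu_0,\qquad\chi(\Sigma^1_s)=1+\mu_1-a,\qquad\chi(\Sigma^2_s)=a,\]
and Proposition~\ref{euler} gives
\[\nu=\#A_1-\chi(\Sigma^0_s)+2\chi(\Sigma^1_s)-2\chi(\Sigma^2_s)=\mu_0+2\mu_1-4a+1+\#A_1.\]
As $a=0$ when $p=1$, this proves the first three formulae. If $p=0$ then $\Sigma^1_s$ is empty and $\nu=\mu_0-1+\#A_1$, which proves the last one.
\end{proof}

\section{The homotopy type of the Milnor fibre}
\label{sechomotopy}

What remains is a standard argument of homotopy theory (compare~\cite{Wa}). Only when $k+p=2$ does it need Bass's theorem~\cite{Ba} that finitely generated projective modules over the integral group ring of a free group, here $\ZZ[t,t^{-1}]$, are free.

\begin{theo}
\label{bouquet}
Let $f$ have finite extended codimension with respect to an i.c.i.s. $\Sigma_0$ of any dimension $d\geq1$, and let $b$ be as in Theorem~\ref{homology}. If $(k,p)\neq(1,0)$, then
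\[\Ff\simeq \SSS^{n-1-d+p}\vee\bigvee_b\SSS^{n-1}\quad\text{for }p<d,\qquad\quad \Ff\simeq\bigvee_b\SSS^{n-1}\quad\text{for }p\geq d.\]
If $(k,p)=(1,0)$, then $\Ff$ is the disjoint union of two Milnor fibres of $\Sigma_0$, each of them a bouquet of $(n-1)$-spheres.
\end{theo}
\begin{proof}
If $(k,p)=(1,0)$ then $H$ is a unit and $f=(\sqrt H\,g_1)^2$, so the claim is clear. Otherwise put $m:=k+p-1\geq1$ and $\ell:=n-1$.

If $p\geq d$, that is $m\geq\ell$, Proposition~\ref{lefschetz} says that $\Ff$ is $(\ell-1)$-connected. Being a complex of dimension at most $\ell$, it is a bouquet of $\ell$-spheres.

Suppose that $m<\ell$. By Proposition~\ref{lefschetz} there is a map $\SSS^m\to\Ff$ whose composition with $\Ff\subset M$ is a homotopy equivalence, and this map induces isomorphisms on $\pi_i$ for all $i<\ell$. Using a mapping cylinder, replace it by the inclusion of $S:=\SSS^m$ in a finite complex $K\simeq\Ff$ of dimension at most $\ell$. The homotopy sequence shows that $(K,S)$ is $(\ell-1)$-connected and that $\pi_\ell(K)\to\pi_\ell(K,S)$ is onto. Moreover $\pi_1(K)=\pi_1(S)$, so the group ring $\Lambda:=\ZZ[\pi_1(K)]$ is $\ZZ$ if $m\geq2$ and $\ZZ[t,t^{-1}]$ if $m=1$.

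Let $C_\bullet$ be the cellular chain complex of the pair of universal covers $(\tilde K,\tilde S)$. By the Hurewicz theorem $\pi_\ell(K,S)\cong H_\ell(\tilde K,\tilde S)$, and the sequence
\[0\to H_\ell(\tilde K,\tilde S)\to C_\ell\to\dots\to C_0\to0\]
is exact. The $C_i$ are finitely generated free $\Lambda$-modules, so $H_\ell(\tilde K,\tilde S)$ is finitely generated and projective, and therefore free. Lift a basis to $\pi_\ell(K)$. The resulting map
\[S\vee\bigvee\SSS^\ell\to K\]
induces isomorphisms on the fundamental group and on the homology of the universal covers. By Whitehead's theorem it is a homotopy equivalence.

In both cases the number of $\ell$-spheres is the rank $b$ of $H_\ell(\Ff;\ZZ)$.
\end{proof}

\section{Examples}

For $d=3$ and $p\geq2$ the formulae of Theorem~\ref{homology} are those of~\cite{FM}. For $p\leq1$ the arXiv version of~\cite{FM} states them without the summand $\#A_1$. The following examples, which can be checked by hand, show that it is needed.

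\begin{example}
Let $d\geq2$, $I=(y)$ and
\[f=y^2(y+x_1^2+\dots+x_d^2):(\CC^{d+1},O)\to\CC.\]
The extended codimension is $1$, and $p=1$. For small $s\neq0$ the deformation $y^2(y+\sum x_i^2-s)$ is generic. It has one Morse point, at $x=0$, $y=2s/3$, while $\Sigma^0_s$ is a ball and $\Sigma^1_s\simeq\SSS^{d-1}$. Theorems~\ref{homology} and~\ref{bouquet} give
\[\Ff\simeq\SSS^1\vee\SSS^d\vee\SSS^d\vee\SSS^d.\]
As a check, $f$ is quasi-homogeneous, and $\{f=1\}$ projects to $y\in\CC\setminus\{0\}$ with fibres $\sum x_i^2=y^{-2}-y$. Three fibres are cones and the others are homotopy equivalent to $\SSS^{d-1}$. So $\chi(\Ff)=3-3\chi(\SSS^{d-1})=3(-1)^d$, as predicted. For $d=3$ we have $b=3$, whereas $\mu_0+2\mu_1=2$.
\end{example}

\begin{example}
Let $g_1=x_1^2+\dots+x_4^2$. The Milnor fibre of $g_1^2$ on $\CC^4$ is homotopy equivalent to $\SSS^3\sqcup\SSS^3$; this is the disconnected case of Theorem~\ref{bouquet}. For $I=(g_1,x_5)$ and $f=g_1^2+x_5^2$ on $\CC^5$ we obtain its suspension, $\SSS^1\vee\SSS^4\vee\SSS^4$. In both cases $d=3$, $p=0$ and $\mu_0=\#A_1=1$, so $b=2$.
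\end{example}

\end{document}
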